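# Golod complexes and loop spaces of polyhedral products in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Send an ordered partition of the vertices of a simplicial complex $K$ into faces to its first block. We show that four splitting properties of this map characterize Golodness over a field, Golodness over all rings, the moment-angle complex $\mathcal Z_K$ being a suspension, and triviality of the fat-wedge filtration of the real moment-angle complex. We also decompose $\Omega\mathcal Z_K$, integrally and for every $K$, as a product of loop spaces of explicit finite suspensions. As an application, if $K$ is Golod over all rings and $\dim K\le3$, then $\mathcal Z_K$ is a wedge of spheres and Moore spaces. This fails in dimension four.

## 1. Introduction

Let $K$ be a simplicial complex on a finite set $V$, without ghost vertices, and let $K_I$ be its full subcomplex on $I\subset V$. For pointed CW complexes $Y=(Y_i)_{i\in V}$ put
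$$Z_K(Y)=\Big\{z\in\prod CY_i:\ \{i:z_i\notin Y_i\}\in K\Big\},\qquad \widehat Y^I=\bigwedge_{i\in I}Y_i .$$
The choices $Y_i=S^1$ and $Y_i=S^0$ give the moment-angle complex $\mathcal Z_K$ and its real version $\mathbb R\mathcal Z_K$.

The complex $K$ is *Golod* over a commutative ring $R$ if all products, and all values of higher Massey products, vanish in $\mathrm{Tor}_+^{R[V]}(R[K],R)\cong\widetilde H^*(\mathcal Z_K;R)$. The space $\mathbb R\mathcal Z_{K_I}$ is obtained from its fat wedge, where some coordinate is the base point, by attaching a cone along a map $\varphi_I$ defined on $|K_I|$. The *fat-wedge filtration of $\mathbb R\mathcal Z_K$ is trivial* if every $\varphi_I$ is null-homotopic. By [IK1],
$$\text{trivial filtration}\Rightarrow\mathcal Z_K\text{ a suspension}\Rightarrow\text{Golod over all rings}\Rightarrow\text{Golod over all fields}.\tag{1}$$

### The Golod problem

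It was conjectured that $K$ is Golod exactly when $\mathcal Z_K$ is a co-H-space [BG1, Conjecture 1.1]. This holds for flag complexes [GPTW] and at sufficiently large primes [BG1], but Iriye and Yano found a counterexample [IY].

For two-dimensional complexes, Iriye and Kishimoto [IK2] characterized the first three conditions in (1) and proved them equivalent. They also showed that the fourth is strictly weaker. In general, Beben and Grbić gave a necessary condition and a separate sufficient condition for $\mathcal Z_K$ to be a co-H-space [BG1], and a characterization for $|V|/3$-neighbourly complexes [BG2].

We characterize all four conditions for every $K$. For $\emptyset\ne I\subset V$, let $D_I$ be the order complex of the poset of ordered partitions $(\sigma_1|\cdots|\sigma_r)$ of $I$ into nonempty faces of $K$, ordered by merging adjacent blocks. Define
$$\rho_I\colon D_I\to|K_I|,\qquad(\sigma_1|\cdots|\sigma_r)\mapsto\sigma_1 .$$

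**Theorem A.**

1. $K$ is Golod over a field $k$ if and only if every $\rho_I$ is surjective on $H_*(-;k)$.
2. $K$ is Golod over every ring if and only if every $\rho_I$ is split surjective on $H_*(-;\mathbb Z)$.
3. $\mathcal Z_K$ is a co-H-space if and only if every $\rho_I$ has a right inverse in the stable homotopy category. In that case $\mathcal Z_K\simeq\bigvee_{I\neq\emptyset}\Sigma^{|I|+1}|K_I|$. The same holds after localizing at a prime.
4. The fat-wedge filtration of $\mathbb R\mathcal Z_K$ is trivial if and only if every $\Sigma\rho_I$ has a right homotopy inverse.

No compatibility between the right inverses is required. Part 1 is essentially a topological form of Levin's criterion [L] combined with [PRW]. The new content is in parts 2–4.

### Loop spaces

Explicit integral decompositions of $\Omega\mathcal Z_K$ are known for special classes. These include flag complexes and their skeleta [PT, S1], two-dimensional complexes [S2], triangulated 3-spheres [ST] and certain polyhedral joins [E]. For arbitrary $K$, Stanton and Vylegzhanin [SV] proved that $\Omega\mathcal Z_K$ is a product of spheres and loops on spheres after inverting finitely many primes. We give an integral decomposition for every $K$.

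Let $I\subset V$ be a non-face and choose $v\in I$. Let $B_I=B_{I,v}$ be the order complex of the ordered partitions of $I$ in which either all blocks are faces or $v$ is not in the first block. Lemma 2.3 shows that the homotopy type of $\Sigma B_I$ is independent of $v$.

Take a variable $t_I$ for each non-face. Define integers $c_\alpha$, for nonzero multi-indices $\alpha=(\alpha_I)$, by
$$\prod_{\alpha}(1-t^\alpha)^{c_\alpha}=b_V:=\sum_{\{I_1,\dots,I_r\}}(-1)^r\,t_{I_1}\cdots t_{I_r}.$$
The sum is over all sets of pairwise disjoint non-faces, including the empty set.

**Theorem B.** For every $K$ and all connected pointed CW complexes $Y_i$, the $c_\alpha$ are nonnegative and there is a weak homotopy equivalence
$$\Omega Z_K(Y)\simeq\prod_{\alpha}\Big(\Omega\Sigma\bigwedge_{I\notin K}\big(B_I\wedge\widehat Y^I\big)^{\wedge\alpha_I}\Big)^{c_\alpha}.$$

Let $\Delta_I$ be the simplicial complex of those sets of minimal non-faces of $K_I$ which do not form a connected hypergraph on all of $I$. We will see that $B_I$ is Alexander dual to $\Delta_I$ in $S^{|I|-2}$. Thus Theorem B realizes by spaces the Backelin–Berglund formula for the Poincaré series of $k[K]$ [Ba, Be].

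**Corollary.** $\Omega\mathcal Z_K$ is a finite type product of spheres and loops on spheres if and only if every $\Delta_I$ is stably a wedge of spheres. This holds integrally and after any localization.

For pairs $(X_i,A_i)$ of connected pointed CW complexes one has $\Omega(X,A)^K\simeq\prod\Omega X_i\times\Omega Z_K(Y)$, where $Y_i$ is the homotopy fibre of $A_i\to X_i$ [HST, Theorem 2.1]. So Theorem B covers every such polyhedral product with connected fibres, including Davis–Januszkiewicz spaces.

### Where the implications reverse

**Theorem C.**

1. If $\dim K\le3$, then $K$ is Golod over every ring if and only if $\mathcal Z_K$ is a wedge of spheres and Moore spaces. If $\dim K\le2p-1$ for a prime $p$ and $K$ is Golod over every ring, then $\mathcal Z_K$ is $p$-locally such a wedge.
2. There is a four-dimensional complex on ten vertices, Golod over every ring, for which $\mathcal Z_K$ is not a co-H-space. For each prime $p$ there is a complex of dimension $4p-4$, Golod over every ring, for which $\mathcal Z_K$ is not $p$-locally a co-H-space.
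3. There is a complex for which $\mathcal Z_K$ is a suspension but the fat-wedge filtration of $\mathbb R\mathcal Z_K$ is nontrivial.

We do not determine whether $2p-1$ is optimal for odd $p$.

The main tool is a splitting of path spaces, Theorem 3.1. Modelling paths by particles with restricted collisions goes back to Dobrinskaya [D]. Beben and Grbić [BG1] used such models to construct co-H-structures. The use of an essential but homologically trivial map as an obstruction follows [IY].

## 2. Preliminaries

Homology is integral unless stated otherwise. Spaces are compactly generated and are replaced by CW approximations when needed. We put $X/\emptyset=X_+$.

The first lemma is James's retractile argument.

**Lemma 2.1.** Let $r_1,\dots,r_n$ be commuting pointed retractions of a CW complex $X$ onto subcomplexes. Let $\pi\colon X\to\widehat X=X/\bigcup\operatorname{im}r_j$ be the quotient map and put $e=\prod(1-r_j)$. There is a map $s\colon\Sigma\widehat X\to\Sigma X$ such that, stably, $\pi s=1$ and $s\pi=e$. In particular, $s$ identifies $\widetilde H_*(\widehat X)$ with $e\widetilde H_*(X)$.

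*Proof.* The map $1-\Sigma r_1$ is null on $\Sigma\operatorname{im}r_1$, so it factors as $s_1\Sigma\pi_1$, where $\pi_1$ collapses $\operatorname{im}r_1$. Stably $\pi_1$ is a split epimorphism and $\pi_1s_1\pi_1=\pi_1$, so $\pi_1s_1=1$. The other retractions descend to $X/\operatorname{im}r_1$, and we iterate. ∎

**Lemma 2.2.** If $f\colon\Sigma X\to\Sigma X'$ is a homology isomorphism, then $\Sigma X\simeq\Sigma X'$, and some map $\Sigma X'\to\Sigma X$ induces $f_*^{-1}$.

*Proof.* A suspension is the wedge of some circles and a simply connected part, namely the wedge of the suspensions of the components. The map $f$ gives a homology isomorphism, hence an equivalence, between the simply connected parts. The numbers of circles agree, and any homomorphism on $H_1$ is realized by a map between wedges of circles. ∎

### Geometric models

The level sets of $x\in\mathbb R^I$, in increasing order, form an ordered partition of $I$. A set of ordered partitions closed under refinement therefore defines an open union of cones. This union deformation retracts onto the order complex, embedded linearly by placing $(\sigma_1|\cdots|\sigma_r)$ at the point with value $k$ on $\sigma_k$. Hence
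$$D_I\simeq\mathbb R^I\setminus\mathcal H,\qquad \mathcal H=\bigcup_{\tau\subset I,\ \tau\notin K}\{x:x\text{ is constant on }\tau\}.$$

Call $x$ *separated* if $\max_\tau x-\min_\tau x\ge1$ for every non-face $\tau\subset I$. Scaling deformation retracts $\mathbb R^I\setminus\mathcal H$ onto the separated points. Realize $|K_I|$ as $\{u\in[0,1]^I:\max u=1,\ \operatorname{supp}u\in K\}$. On separated points we may take
$$\rho_I(x)=\big((1+\min x-x_i)^+\big)_{i\in I},\qquad t^+=\max(t,0).\tag{2}$$
Indeed, this map and the poset map both carry the simplex of a chain of partitions into the first block of its coarsest member, so they are homotopic.

Suppose $|I|\ge2$. In $\mathbb E=\mathbb R^I/\mathbb R(1,\dots,1)$, let $C_v$ be the cone on which $x_v$ is minimal. Normalizing $x_v=0$ identifies it with $[0,\infty)^{I-v}$. We have $B_{I,v}\simeq\mathbb E\setminus(\mathcal H\cap C_v)$. We use this model also for faces $I$, when it is contractible.

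**Lemma 2.3.**

(a) $B_{I,v}\simeq Q/(Q\cap\partial C_v)$, where $Q$ is the set of separated points of $C_v$.

(b) $\Sigma B_{I,v}\simeq\Sigma B_{I,w}$ for $v,w\in I$.

(c) If $I\notin K$, then $B_{I,v}$ is equivalent to the complement in $S^{|I|-2}$ of a polyhedron homotopy equivalent to $\Delta_I$.

*Proof.* (a) The closure of $\mathbb E\setminus C_v$ is a topological half-space. It stays contractible when part of its boundary is removed. Collapsing what remains of it gives $B_{I,v}\simeq(C_v\setminus\mathcal H)/(\partial C_v\setminus\mathcal H)$. Now scale.

(b) Call a proper subspace of $\mathbb E$ defined by equations $x_i=x_j$ a *flat*. In this argument, allow $\mathcal H$ to be any union of flats.

Normalize $x_v=0$ and put $P=\{x:(|x_j|)_j\notin\mathcal H\}$. Then $P\subset\mathbb E\setminus\mathcal H\subset B_{I,w}$. Apply Lemma 2.1 to $P_+$ and the retractions $x_j\mapsto|x_j|$ for $j\ne v$. By the proof of (a), the quotient is equivalent to $B_{I,v}$. We obtain a map $\Sigma B_{I,v}\to\Sigma B_{I,w}$ whose effect on homology is
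$$e\widetilde H_*(P)\to\widetilde H_*(B_{I,w}).$$

By Lemma 2.2 it suffices to show that this is an isomorphism. Both sides have compatible Mayer–Vietoris sequences in $\mathcal H$. Induction on the number of flats reduces us to at most one flat.

If there is no flat, both sides vanish. A nonzero flat meets each of $C_v,C_w$ in a nonzero convex cone containing no line. The complement of such a cone is star-shaped, so again both sides vanish. For the flat $0$ we have $P=B_{I,w}=\mathbb E\setminus0$. Every retraction then has degree zero, and the map is the identity.

(c) Intersect $\mathcal H\cap C_v$ with the unit sphere and cover it by the convex pieces belonging to the minimal non-faces. A family of pieces has a common point exactly when those non-faces do not connect $I$. Apply the nerve theorem. ∎

## 3. A splitting of path spaces

In this section the $Y_i$ are arbitrary pointed CW complexes. We use reduced cones $CY_i=[0,1]\wedge Y_i$, with $0$ as base point. Write $Z_U=Z_{K_U}(Y)$ and $Z=Z_V$.

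For $J\subset U\subset V$ put
$$N^U_J=\Omega\operatorname{hofib}(Z_U\to Z_{U-J}),\qquad N_J=N_J^V.$$
Elements of $N^U_J$ determine loops in $Z_U$. The projections have compatible sections. So for $\sigma\subset J$, loop multiplication gives a weak equivalence
$$N^{U-\sigma}_{J-\sigma}\times N^U_\sigma\xrightarrow{\ \simeq\ }N^U_J.\tag{3}$$

Let $L\subset K$ be a subcomplex, with ghost vertices allowed. We write $\emptyset$ for the complex whose only face is empty. Let $G(L)$ be the space of paths $[0,\infty]\to Z$ from $Z_L(Y)$ to the base point. It is the homotopy fibre of $Z_L(Y)\to Z$.

Consider a point $\xi=(x_j\wedge y_j)$ of $\prod_{j\in J}([0,\infty)\wedge Y_j)$. We put $x_j=0$ if the $j$-th coordinate is the base point or if $j\notin J$. Define a path in $\prod CY_j$ by
$$\gamma_\xi(s)=\big(\min\{1,(x_j-s)^+\}\wedge y_j\big)_{j\in V}.$$
Its $j$-th coordinate lies outside $Y_j$ exactly when $s<x_j<s+1$. We then call $j$ *active* at time $s$. Put
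$$E_J(L)=\{\xi:\gamma_\xi\in G(L)\}.$$
Thus every active set must lie in $K$, and the active set at time $0$ must lie in $L$.

These spaces are CW complexes. Their cells are products of cells of the $Y_j$ with cells cut out by the hyperplanes $x_i\in\mathbb Z$ and $x_i-x_j\in\mathbb Z$. Let $r_j$ replace the $j$-th coordinate by the base point. These are commuting retractions of $E_J(L)$. Put $e_J=\prod_{j\in J}(1-r_j)$, and let $\widehat E_J(L)$ be the quotient of Lemma 2.1. Concatenation gives
$$\mu_J\colon E_J(L)\times N_J\to G(L),\qquad(\xi,n)\mapsto\gamma_\xi\cdot n.$$

**Theorem 3.1.** For every $L\subset K$, the maps $\mu_J$ induce an isomorphism
$$\Phi_L\colon\bigoplus_{J\subset V}e_JH_*(E_J(L)\times N_J)\to H_*(G(L)).$$
Consequently, with $s_J$ given by Lemma 2.1, the maps $\Sigma\mu_J\circ s_J$ define a homology isomorphism
$$\Psi\colon\bigvee_{J\ne\emptyset}\Sigma\widehat E_J(L)\wedge(N_J)_+\to\Sigma G(L).$$
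If the $Y_i$ are connected, $\Psi$ is a homotopy equivalence.

*Proof.* The statements about $\Psi$ follow from the first statement by Lemma 2.1 and Whitehead's theorem. We prove the first by induction on $|V|$ and, for fixed $K$, by downward induction on $L$.

Suppose $L=K$. Then $G(K)$ is contractible, and so is $E_J(K)$, by the homotopy $x_j\mapsto(x_j-t)^+$. So $e_J$ acts as zero for $J\ne\emptyset$. Since $N_\emptyset$ is contractible, $\Phi_K$ is an isomorphism. This also covers $V=\emptyset$.

Now let $L'$ be obtained from $L$ by deleting a maximal face $\sigma\neq\emptyset$. By the five lemma, it suffices to prove that
$$\bigoplus_Je_JH_*\big((E_J(L),E_J(L'))\times N_J\big)\to H_*(G(L),G(L'))\tag{4}$$
is an isomorphism. The terms with $J\not\supset\sigma$ vanish.

Put $W=V-\sigma$ and $T=\prod_{i\in\sigma}CY_i$. Let $\partial T\subset T$ consist of the points with some coordinate in $Y_i$. Write $G^W$ and $E^W_{J'}$ for the spaces $G(\emptyset)$ and $E_{J'}(\emptyset)$ associated with $K_W$.

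*The target of (4).* For $z\in T$ and $\gamma\in G^W$, define a path $b(z,\gamma)$ starting at $(z,\gamma(0))$. During the time interval $[0,1]$ it contracts $z$ along the cone lines at unit speed. It then follows $\gamma$. Consider
$$(T,\partial T)\times G^W\times N_\sigma\to(G(L),G(L')),\qquad(z,\gamma,n)\mapsto b(z,\gamma)\cdot n.\tag{5}$$
This is a map of fibrations over the excision $(T,\partial T)\times\prod_{j\in W}Y_j\to(Z_L(Y),Z_{L'}(Y))$. On fibres it is equivalent to $\Omega Z_W\times N_\sigma\to\Omega Z$, a weak equivalence by (3). Hence (5) is a homology isomorphism.

*The source of (4).* Let $J=\sigma\sqcup J'$. In $E^W_{J'}$ each $x_j$ lies in $\{0\}\cup[1,\infty)$. Put
$$E'=E_J(L)\cap(T\times E^W_{J'}).$$
Then $E_J(L)=E_J(L')\cup E'$, and the intersection $E_J(L')\cap E'$ is the part of $E'$ over $\partial T$.

For $0\le t\le1$, let $a_t$ be the self-map of $T\times E^W_{J'}$ that adds $t$ to each nonzero $x_j$ with $j\in J'$. The active set of $a_t\xi$ at time $s$ is contained in that of $\xi$ at time $s$ if $s<1$, and in that of $\xi$ at time $s-t$ if $s\ge1$. So $a_t$ preserves $E'$. Moreover,
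$$\gamma_{a_1(z,\xi)}=b(z,\gamma_\xi),\tag{6}$$
so $a_1$ takes values in $E'$. By homotopy invariance and excision,
$$a_1\colon(T,\partial T)\times E^W_{J'}\to(E_J(L),E_J(L'))$$
is a homology isomorphism. It commutes with all $r_j$. For $i\in\sigma$, the map $r_i$ sends $T$ into $\partial T$ and acts as zero on relative homology. Thus $e_J$ corresponds to $e_{J'}$. Using (3), we identify the source of (4) with
$$\bigoplus_{J'\subset W}e_{J'}H_*\big((T,\partial T)\times E^W_{J'}\times N^W_{J'}\times N_\sigma\big).$$

*Comparison.* By (6), and after reparametrizing paths, these identifications turn (4) into the map induced by
$$(z,\xi,n',n)\mapsto(z,\gamma_\xi\cdot n',n).$$
The idempotents $e_{J'}$ act on singular chains. By the Eilenberg–Zilber theorem, our map is induced by the chain map $\Phi_\emptyset$ for $K_W$, tensored with the free complex $C_*(T,\partial T)\otimes C_*(N_\sigma)$. Since $|W|<|V|$, it is an isomorphism. ∎

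## 4. Proof of Theorem B

Write $X^\alpha=\bigwedge_I(B_I\wedge\widehat Y^I)^{\wedge\alpha_I}$, with $X^0=S^0$. Say that $\bigvee_\alpha(\Sigma X^\alpha)^{\vee g_\alpha}$ is a *wedge with series* $\sum g_\alpha t^\alpha$. For $U\subset V$, define $b_U$ as we defined $b_V$, using the non-faces contained in $U$.

**Claim.** For $v\in U$, the homotopy fibre $F^U_v$ of $Z_U\to Z_{U-v}$ is a wedge with series $1-b_U/b_{U-v}$.

We use induction on $|U|$. Let $L\subset K_{U-v}$ be the link of $v$ in $K_U$. We have the standard decomposition
$$Z_U=(Z_{U-v}\times Y_v)\cup_{Z_L(Y)\times Y_v}(Z_L(Y)\times CY_v).$$
Pulling back the path fibration of $Z_{U-v}$ exhibits $F^U_v$ as the homotopy pushout of $Y_v\leftarrow G(L)\times Y_v\to G(L)$. Thus $F_v^U\simeq Y_v\wedge\Sigma G(L)$.

If all $x_j$ with $j\in J$ are positive, then $\xi\in E_J(L)$ exactly when $x$, extended by $x_v=0$, is separated. By Lemma 2.3(a), $\widehat E_J(L)\simeq B_{J\cup v,v}\wedge\widehat Y^J$. Theorem 3.1 now gives
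$$F^U_v\simeq\bigvee_{v\in I\subset U,\ I\notin K}\Sigma B_{I,v}\wedge\widehat Y^I\wedge(N^{U-v}_{I-v})_+ .\tag{7}$$
By Lemma 2.3(b), the choice of $v$ in $B_{I,v}$ does not matter here.

By (3), $N^{U-v}_{I-v}$ is a product of spaces $\Omega F^{U'}_{v'}$, obtained by deleting the elements of $I-v$ one at a time. By induction and the James splitting, $\Sigma((\Omega F^{U'}_{v'})_+)$ is a wedge with series $b_{U'-v'}/b_{U'}$. These series multiply and telescope. So $\Sigma((N^{U-v}_{I-v})_+)$ is a wedge with series $b_{U-I}/b_{U-v}$, and (7) has series
$$\sum_{v\in I\subset U,\ I\notin K}t_I\,\frac{b_{U-I}}{b_{U-v}}=\frac{b_{U-v}-b_U}{b_{U-v}}.$$
This proves the claim.

By the Hilton–Milnor theorem, the loop space of a wedge with series $g$, where $g_0=0$, is $\prod(\Omega\Sigma X^\alpha)^{d_\alpha}$. The integers $d_\alpha\ge0$ count basic products and satisfy Witt's identity $\prod(1-t^\alpha)^{d_\alpha}=1-g$. Order $V=\{1,\dots,m\}$. By (3), $\Omega Z\simeq\prod_v\Omega F_v^{\{1,\dots,v\}}$. The corresponding series $1-g$ multiply to $b_V$. ∎

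*Proof of the Corollary.* By Lemma 2.3(c) and Spanier–Whitehead duality, $\Delta_I$ is stably a wedge of spheres exactly when $B_I$ is. Since $\dim B_I\le|I|-2$, Freudenthal's theorem shows that this happens exactly when $\Sigma^{|I|+1}B_I$ is a wedge of spheres. If this holds for all $I$, apply Theorem B and the Hilton–Milnor theorem.

Conversely, suppose $\Omega\mathcal Z_K$ is a product of the stated kind. Then $\Sigma\Omega\mathcal Z_K$ is a wedge of spheres. The exponent $c_\alpha$ belonging to the monomial $t_I$ is $1$, so $\Sigma^{|I|+1}B_I$ is a retract of this wedge. It therefore has free homology and a surjective Hurewicz map, and is a wedge of spheres. Both arguments localize. ∎

## 5. Proof of Theorem A

### Comparison with the evaluation map

Put $D=D_V$, $\rho=\rho_V$ and $\widehat Y=\widehat Y^V$. Model $D$ by the separated points of $[1,\infty)^V$. Choose a base point $x^0\in D$ and base $|K|$ at $\rho(x^0)$.

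For $z=(t_i\wedge y_i)\in Z$, put $u=(1-t_i)_i$ and $\lambda=\max u$. Define
$$q\colon Z\to\Sigma|K|\wedge\widehat Y,\qquad q(z)=[\lambda,u/\lambda]\wedge y.$$
This collapses both $\prod Y_i$ and the fat wedge. Projecting first to $Z_I$ gives maps $q_I\colon Z\to\Sigma|K_I|\wedge\widehat Y^I$. Their sum is the stable equivalence
$$Z\simeq_s\bigvee_{I\neq\emptyset}\Sigma|K_I|\wedge\widehat Y^I\tag{8}$$
of [BBCG]. In particular, $q$ has a stable right inverse. Let $\mathrm{ev}\colon\Sigma\Omega Z\to Z$ be the evaluation map.

**Lemma 5.1.** There are maps $\theta\colon\Sigma D\wedge\widehat Y\to Z$ and $\kappa\colon\Sigma\Omega Z\to\Sigma D\wedge\widehat Y$ such that
$$q\circ\theta=\Sigma\rho\wedge1,\qquad q\circ\mathrm{ev}=(\Sigma\rho\wedge1)\circ\kappa$$
on homology. If the $Y_i$ are connected, both identities hold stably.

*Proof.* Take $L=\emptyset$. Composition with $q$ turns paths in $G(\emptyset)$ into loops, and so gives $\varepsilon\colon\Sigma G(\emptyset)\to\Sigma|K|\wedge\widehat Y$.

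The loop $q\gamma_\xi$ is constant if some coordinate of $\xi$ is the base point, in particular if $J\neq V$. Otherwise $\xi=x\wedge y$ with $x\in D$. The loop then moves only at the times $s=\min x-1+\lambda$ with $0<\lambda<1$, where it equals
$$[\lambda,u/\lambda]\wedge y,\qquad u_i=(\lambda+\min x-x_i)^+.$$
By (2), the segment from $u/\lambda$ to $\rho(x)$ lies in $|K|$. Hence the restriction of $\varepsilon$ to $\Sigma E_V(\emptyset)$ is homotopic to the collapse onto $\Sigma D\wedge\widehat Y$ followed by $\Sigma\rho\wedge1$.

The loops $\gamma_{x^0\wedge y}^{-1}\cdot\gamma_{x\wedge y}$ define a map $\Sigma(D\times\prod Y_i)\to Z$. Precompose it with a homotopy section of the collapse onto $\Sigma D\wedge\widehat Y$. This defines $\theta$, and the first identity follows.

Next, $\varepsilon\circ\Sigma\mu_J$ is the sum of a map factoring through $\Sigma E_J(\emptyset)$ and a map factoring through $\Sigma N_J$. For $J\ne\emptyset$, the second is stably annihilated by $e_J$, and hence by $s_J$. So stably
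$$\varepsilon\Psi=(\Sigma\rho\wedge1)\circ c,$$
where $c$ projects onto the summand $J=V$ and then onto $\Sigma D\wedge\widehat Y$. By Theorem 3.1 and Lemma 2.2, some map $\Psi'$ is inverse to $\Psi$ on homology. If the $Y_i$ are connected, take it to be a homotopy inverse. Let $\kappa$ be the restriction of $c\Psi'$ to $\Sigma\Omega Z$. ∎

Apply the lemma to each $K_I$ to get maps $\theta_I$ into $Z_I\subset Z$. Then:

$$\text{the matrix }(q_{J}\theta_I)\text{ vanishes unless }J\subset I,\text{ and its diagonal entries are }\Sigma\rho_I\wedge1.\tag{9}$$

All four conditions in (1), and the co-H property, pass to full subcomplexes. In each "only if" statement it therefore suffices to treat $I=V$.

### Part 3

Take $Y_i=S^1$. If $Z$ is a co-H-space, then $\mathrm{ev}$ has a right homotopy inverse by Ganea's theorem. Hence $q\circ\mathrm{ev}$ has a stable right inverse. By Lemma 5.1, so does $\rho$.

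Conversely, suppose each $\rho_I$ has a stable right inverse. Since $\dim K_I<|I|$, Freudenthal's theorem represents it by a map $g_I\colon\Sigma^{|I|+1}|K_I|\to\Sigma^{|I|+1}D_I$. By (8) and (9),
$$\bigvee_I\theta_Ig_I\colon\bigvee_I\Sigma^{|I|+1}|K_I|\to\mathcal Z_K$$
is a homology isomorphism. Both spaces are simply connected, so it is an equivalence. The same argument works $p$-locally. ∎

### Parts 1 and 2

Again take $Y_i=S^1$. Between complexes of free abelian groups, every homomorphism on homology is induced by a chain map. So a map of finite CW complexes is split surjective on homology exactly when its chain map has a right homotopy inverse. Equivalently, it is split injective on integral cohomology. Such a map is injective on cohomology with any coefficients.

Let $A=\bigoplus_{I\ne\emptyset}A_I$ be the augmentation ideal of the reduced Koszul algebra
$$\Lambda[u_i:i\in V]\otimes\mathbb Z[K]/(v_i^2,u_iv_i),\qquad du_i=v_i.$$
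Each $A_I$ is free of finite rank, and $H^*(A_I\otimes R)=\widetilde H^{*-|I|-1}(K_I;R)$. We use two known facts.

- The Koszul algebra, its reduced version and $C^*(\mathcal Z_K)$ are quasi-isomorphic differential graded algebras [F, Theorem 1.1].
- By the Eilenberg–Moore theorem, the bar construction $BA$ computes $H^*(\Omega\mathcal Z_K)$, and the inclusion $sA\to BA$ of words of length one induces $\mathrm{ev}^*$ [GM].

Suppose that every $\rho_I$ is split surjective on homology. By (8) and (9), so is $\bigvee\theta_I$. This map is therefore injective on cohomology over every ring. Its domain is a suspension, in which all Massey products vanish. By naturality, $K$ is Golod over every ring.

For the converse we assume only the following consequence of Golodness.

> (∗) Over $\mathbb Z$ and every $\mathbb Z/\ell$, all products and Massey products of nonzero classes in $\widetilde H^{d_1}(K_{I_1}),\dots,\widetilde H^{d_n}(K_{I_n})$ vanish when the $I_j$ are disjoint and the defining system is multihomogeneous.

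We construct maps $\tau_n\colon(sA)^{\otimes n}\to A$ of degree one that preserve multidegree. They satisfy $\tau_1=s^{-1}$ and the twisting cochain equations
$$d\tau_n+\tau_nd=\phi_n:=\sum_{0<i<n}\tau_i\smile\tau_{n-i}.$$
Here $(sA)^{\otimes n}$ has the tensor product differential, and $\smile$ uses the product of $A$. Suppose $\tau_1,\dots,\tau_{n-1}$ are given. By associativity $\phi_n$ is a chain map. We must show that it is null-homotopic.

By Smith normal form, each $sA_I$ is a sum of shifted complexes $P_0=\mathbb Z$ and $P_\ell=(\mathbb Z\xrightarrow{\ell}\mathbb Z)$ with $\ell\ge1$. Consider a summand $P=P_{\ell_1}\otimes\dots\otimes P_{\ell_n}$ of $(sA)^{\otimes n}$. We may assume that its multidegrees are disjoint, since otherwise the target is zero. Put $\ell=\gcd(\ell_1,\dots,\ell_n)$.

If $\ell=1$, then $P$ is contractible. Otherwise, basis elements $a_j$ of the factors are cocycles modulo $\ell$ and represent nonzero classes. Up to the usual signs, the elements $\tau_{j-i+1}(a_i\otimes\dots\otimes a_j)$ form a defining system with value $\phi_n(a_1\otimes\dots\otimes a_n)$. By (∗), all of $\phi_n(P)$ consists of coboundaries modulo $\ell$. This settles the case $\ell=0$.

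Let $\ell\ge2$. The differential of $P$ is divisible by $\ell$, and multiplication by $\ell$ is null-homotopic. So $P$ is a sum of shifted copies of $P_\ell$. On a copy with $db=\ell a$, write $\phi_n(b)=d\beta+\ell\alpha$. Then $\phi_n(a)=d\alpha$, and $b\mapsto\beta$, $a\mapsto\alpha$ is a null-homotopy. This constructs $\tau_n$.

The twisting cochain gives a chain map $\bigoplus_n(sA)^{\otimes n}\to BA$. It is unitriangular with respect to word length, hence an isomorphism, and it is the identity on $sA$. So $\mathrm{ev}^*$ is split injective. By (8) and Lemma 5.1, $\rho^*$ is split injective too. This proves part 2. It also shows that **(∗) implies Golodness over every ring**.

For part 1, run the same argument over $k$. Each $A_I\otimes k$ is a sum of one-dimensional and contractible complexes, so only the cases $\ell=0,1$ occur. ∎

### Part 4

**Lemma 5.2.** For disjoint nonempty $I,J$, the composite of $\rho_{I\cup J}$ with the inclusion $\iota_{I,J}\colon|K_{I\cup J}|\to|K_I*K_J|$ is null-homotopic.

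*Proof.* For an ordered partition, let $a$ be the first nonempty set $\sigma_k\cap I$ and $b$ the first nonempty set $\sigma_k\cap J$. Both are order-preserving functions of the partition, and $\sigma_1\subset a\cup b\supset a$. So the composite deforms into $|K_I|$, whose inclusion in the join is null-homotopic. ∎

Take $Y_i=S^0$. Then $Z\subset[0,1]^V$, and the attaching map is $\varphi_V(u)=(1-u_i)_i$.

Suppose the filtration is trivial. Then $Z$ is a suspension [IK1, Theorem 1.2], so $\mathrm{ev}$ has a right homotopy inverse. So does $q$, because $\varphi_V$ is null-homotopic. By Lemma 5.1, there is a map $g\colon\Sigma|K|\to\Sigma D$ such that $\Sigma\rho\circ g$ is the identity on homology.

To obtain an actual right inverse, use unreduced suspensions based at a pole. Let $K'$ be a component of $K$, and let $S'$ be the wedge of the suspensions of the components of $D$ over $K'$. The composite
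$$\Sigma|K'|\xrightarrow{g}\Sigma D\to S'\to\Sigma|K'|$$
is a homology isomorphism of simply connected spaces. Hence the inclusion of $\Sigma|K'|$ lifts through $\Sigma\rho$. The circle summands of $\Sigma|K|$ also lift, because $\rho$ is onto on components. Thus $\Sigma\rho$ has a right homotopy inverse.

Conversely, suppose every $\Sigma\rho_I$ has a right homotopy inverse. It suffices to show that $\varphi_V$ is null-homotopic. Its target is connected, and its restriction to a component $K_I$ factors through $\varphi_I$. So we may assume that $K$ is connected.

Form $X$ from $|K|$ by attaching along $\rho$ a cone on each component of $D$. The paths $\gamma_x(s)$, $s\ge\min x$, give a null-homotopy of $\varphi_V\rho$ in the fat wedge. So $\varphi_V$ extends over $X$. We show that the inclusion $i\colon|K|\to X$ is null-homotopic.

First, the 1-skeleton of $K$ is chordal. Otherwise some $K_I$ is a cycle of length at least four. For non-adjacent $a,b\in I$, the map $\iota_{\{a,b\},I-\{a,b\}}$ is then nonzero on $H_1$. This contradicts Lemma 5.2 and the surjectivity of $(\rho_I)_*$.

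It follows that $\pi_1|K|$ is normally generated by 3-cycles. Each 3-cycle lifts to $D$ up to homotopy: take the ordered partitions of its three vertices into at least two blocks, followed by the other vertices as singletons in a fixed order. Hence $X$ is simply connected.

The mapping cone $C_i$ is equivalent to the wedge of the suspensions of the components of $D$. Up to sign, the map $C_i\to\Sigma|K|$ is induced by $\rho$. A right inverse of $\Sigma\rho$, followed by the projection $\Sigma D\to C_i$, gives a right inverse of this map on homology. The resulting map $X\vee\Sigma|K|\to C_i$ is a homology isomorphism of simply connected spaces. Therefore $X\to C_i$ has a left homotopy inverse, and $i$ is null-homotopic. ∎

**Remark 5.3.** By Lemma 5.2, each $\iota_{I,V-I}$ also extends over $X$. So it is null-homotopic if $K$ is connected and the filtration is trivial, as was shown in [IK1].

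## 6. Proof of Theorem C

### Low dimensions

**Lemma 6.1.** Let $X,X'$ be finite CW complexes. If $\dim X\le3$, every graded homomorphism $\widetilde H_*(X)\to\widetilde H_*(X')$ is induced by a stable map. The same holds $p$-locally if $\dim X\le2p-1$.

*Proof.* After stably splitting off copies of $S^0$, we may assume that both complexes are connected. Let $H$ be the Eilenberg–Mac Lane spectrum of $\mathbb Z$ or $\mathbb Z_{(p)}$, respectively. In the integral case put $p=2$. For $p=2$, read $P^1$ as $Sq^2$.

The homomorphism is induced by a chain map, that is, by a map $g\colon X\to H\wedge X'$. We must lift $g$ to $X'$. Let $C$ be the cofibre of the unit map from the sphere spectrum, localized if appropriate, to $H$. Its first nonzero homotopy group is $\pi_{2p-2}C=\mathbb Z/p$. The corresponding cohomology class pulls back to a nonzero multiple of $P^1\iota$, where $\iota\in H^0(H;\mathbb F_p)$ is the generator.

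Thus $C\wedge X'$ is $(2p-2)$-connected, with $\pi_{2p-1}=H_1(X';\mathbb F_p)$. The only obstructions to lifting are the classes $g^*(P^1\iota\otimes u)$ for $u\in H^1(X';\mathbb F_p)$.

The operation $P^1$ vanishes on degree one classes of spaces, and $Sq^1\iota=0$ when $p=2$. The Cartan formula gives $P^1\iota\otimes u=P^1(\iota\otimes u)$. The obstruction is therefore $P^1$ applied to $g^*(\iota\otimes u)\in H^1(X;\mathbb F_p)$, which is zero. ∎

Suppose $K$ is Golod over every ring and $\dim K\le3$. By Theorem A(2), each $(\rho_I)_*$ has a right inverse. Lemma 6.1 realizes it by a stable map, whose composite with $\rho_I$ is a stable equivalence. By Theorem A(3),
$$\mathcal Z_K\simeq\bigvee_I\Sigma^{|I|+1}|K_I|.$$
Lemma 6.1 also shows that $|K_I|$ is stably equivalent to a wedge of spheres and Moore spaces. By Freudenthal's theorem, $\Sigma^{|I|+1}|K_I|$ is such a wedge. The $p$-local proof is identical. The converse follows from (1). This proves part 1.

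### Examples

For complexes $L\subset M$ on a vertex set $J$, put
$$K(M,L)=M\cup(S^0*L),$$
where $S^0$ consists of two new non-adjacent vertices $v,w$. The restriction of $\iota_{\{v,w\},J}$ to $|S^0*L|$ is the suspension of the inclusion $|L|\to|M|$. By Theorem A(3) and Lemma 5.2, if $\mathcal Z_{K(M,L)}$ is a co-H-space, then this inclusion is stably null. The same holds $p$-locally.

**Lemma 6.2.** Let $n\ge2$. Assume that:

- $M$ contains all subsets of $J$ of size at most $n+1$, and $L$ contains all those of size at most $n$;
- $\dim M\le2n$ and $\dim L\le2n-1$;
- $\widetilde H^*(M_I;R)\to\widetilde H^*(L_I;R)$ is zero for all nonempty $I\subset J$ and all $R$.

Then $K=K(M,L)$ is Golod over every ring.

*Proof.* We check (∗). The complex $K$ has the same $n$-skeleton as the join of $S^0$ with the full simplex on $J$. So $\widetilde H^d(K_I;R)=0$ for $d<n$, unless $I=\{v,w\}$.

A Massey product of classes of degrees $d_1,\dots,d_r$ on disjoint vertex sets has degree $1+\sum d_j$. This exceeds $\dim K$ unless $r=2$ and one of the sets is $\{v,w\}$. In that case the product is induced by $K_{I\cup\{v,w\}}\to S^0*M_I$. Collapsing $M_I\cup(w*L_I)$ shows that this map factors up to homotopy through $\Sigma|L_I|\to\Sigma|M_I|$. So the product is zero. ∎

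**Ten vertices.** Let $P$ be the nine-vertex triangulation of $\mathbb CP^2$, in which every three vertices span a face [KB]. Let $M$ and $L$ be the deletion and the link of a vertex. The first two hypotheses of Lemma 6.2 hold with $n=2$.

All nonempty full subcomplexes of $P$ are simply connected. Together with the duality $H^{k+1}(P,P_I;R)\cong H_{3-k}(P_{I^c};R)$, this shows that $H^*(P;R)\to H^*(M_I;R)$ is onto. The inclusion $L_I\to P$ factors through a cone, so the third hypothesis holds.

The inclusion $|L|\to|M|\simeq S^2$ has mapping cone $\mathbb CP^2$, so $Sq^2$ shows that it is stably essential. Thus $K(M,L)$ is Golod over every ring and its moment-angle complex is not a co-H-space. It has dimension four and ten vertices.

**Every prime.** Represent an essential map $f\colon S^N\to S^n$ by a simplicial map $c\colon L_f\to\partial\Delta^{n+1}$. Regard $c$ as a colouring of the vertex set $J$ of $L_f$. Let $M_f\supset L_f$ consist of the subsets of $J$ that miss some colour. If $I$ misses a colour, then $(M_f)_I$ is a simplex. Otherwise $c$ gives an equivalence $|(M_f)_I|\simeq S^n$. The inclusion $L_f\subset M_f$ represents $f$.

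Let $\alpha$ be a nonzero element of the stable stem $\pi^s_{n-1}$, with $n\ge2$. By Freudenthal's theorem it is represented by some $f\colon S^{2n-1}\to S^n$. Let $M$ be the $2n$-skeleton of $M_f$. Let $L$ be $L_f$ together with all subsets of $J$ of size at most $n$.

The reduced cohomology of $M_I$ lies in degrees $n$ and $2n$, and in degree $n$ it is pulled back by $c$. Since $H^n(L;R)$ injects into $H^n(L_f;R)=0$, and $\dim L<2n$, Lemma 6.2 applies. So $K(M,L)$ is Golod over every ring. Its moment-angle complex is not a co-H-space at any prime at which $\alpha$ is nonzero. An element of order $p$ in $\pi^s_{2p-3}$ gives dimension $4p-4$. This proves part 2.

**A suspension with nontrivial filtration.** Take $f=\nu'\eta_6\in\pi_7(S^3)$. Then $\Sigma f\ne0$ and $\Sigma^2f=0$ [T, Chapter V]. Put $L=L_f$, $M=M_f$ and $K=K(M,L)$. The map $\iota_{\{v,w\},J}$ restricts to $\Sigma f$, so it is essential. By Remark 5.3, the fat-wedge filtration of $\mathbb R\mathcal Z_K$ is nontrivial.

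We claim that $\mathcal Z_L\to\mathcal Z_M$ is null-homotopic. Write a point of $(D^2)^J$ as $z_i=(1-u_i)y_i$ with $|y_i|=1$, and put $\lambda=\max u$. The join coordinates $(\lambda,u/\lambda,y)$ define a map
$$j_M\colon\mathcal Z_M\to|M|*(S^1)^J\simeq\bigvee_{\emptyset\ne I\subset J}\Sigma^{|I|+1}|M|,$$
natural for subcomplexes. On $\mathcal Z_{M_I}$, its components indexed by sets not contained in $I$ vanish. Its $I$-component is $q_I$ followed by the suspended inclusion of $M_I$ in $M$.

Project onto the summands for which $I$ contains every colour. By (8), the resulting map from $\mathcal Z_M$ is a homology isomorphism, hence an equivalence. So $\mathcal Z_M$ is a wedge of spheres and $j_M$ has a left homotopy inverse. Therefore $\mathcal Z_L\to\mathcal Z_M$ factors up to homotopy through $|L|*(S^1)^J\to|M|*(S^1)^J$. This is a wedge of maps $\Sigma^kf$ with $k\ge2$, which proves the claim.

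Finally, $\mathcal Z_K$ is the homotopy pushout of
$$\mathcal Z_M\times T^2\leftarrow\mathcal Z_L\times T^2\to\mathcal Z_L\times S^3,$$
where $T^2=S^1\times S^1$. Both $\mathcal Z_L\to\mathcal Z_M$ and $T^2\to S^3$ are null-homotopic. By the formula for such pushouts [GT, §3],
$$\mathcal Z_K\simeq(\mathcal Z_L*T^2)\vee(\mathcal Z_M\wedge T^2_+)\vee((\mathcal Z_L)_+\wedge S^3).$$
This is a suspension, which proves part 3. ∎
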